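\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vp}{V_{\mathrm{pre}}}
\newcommand{\Vr}{V_{\mathrm{rest}}}

\title{Transposition Beats $\OPT+1$ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In i.i.d.\ list update, $n$ items are stored in a list, requests are drawn independently from an unknown distribution $p$, and a request costs the position of the requested item. The Transposition rule moves that item forward by one position. Coester proved that its stationary expected cost is at most $\OPT+1$, where $\OPT$ is the cost of the best static order. He conjectured that the same bound holds after polynomially many requests for every $p$. The best previous result of this kind, due to Mizgerd, is $\OPT+1250$ after $n^{29}$ requests.

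We improve the stationary bound and prove the conjecture. For every distribution and every initial order, the expected cost is at most $\OPT+\frac79$ after $O(n^6\log^{3/2}n)$ requests, and hence also in stationarity. The stationary bound improves to $\OPT+\ln2+o(1)$ when the largest probability tends to zero. In the other direction, no additive constant below $\frac12$ is possible, and reaching any additive constant can take $\Omega(n^3\log n)$ requests.
\end{abstract}

\section{Introduction}

A self-organizing list tries to keep popular items near the front without counting how often they are requested. In the \emph{i.i.d.\ model} of McCabe~\cite{McCabe65}, each request is for item $i$ with probability $p_i$, independently of the past, and costs the current position of $i$. We number the items so that $p_1\ge\dots\ge p_n$. An algorithm that knows $p$ keeps the list sorted and pays
\[
\OPT=\sum_{i=1}^n ip_i
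\]
per request in expectation. The \emph{Transposition} rule knows nothing about $p$. It exchanges the requested item with the one directly ahead of it, if there is one.

Rivest~\cite{Rivest76} conjectured that Transposition has the lowest stationary cost among memoryless rules. The exact statement is false~\cite{AndersonNW82}, but Coester~\cite{Coester26} proved that the stationary expected cost is at most $\OPT+1$ for every $p$. This leaves two questions. Is $1$ the right constant? And when does such a guarantee take effect? The second question is not about mixing, since rarely requested items can make the mixing time arbitrarily large. Coester obtained $\OPT+1$ after $O(n^{c+4}\log n)$ requests assuming that all $p_i\ge n^{-c}$. Mizgerd~\cite{Mizgerd26} removed the assumption and proved a bound of $\OPT+1250$ after $n^{29}$ requests. The current version of~\cite{Coester26} conjectures that $1250$ can be replaced by $1$, after a much smaller polynomial number of requests.

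Our first result answers the first question in the negative.

\begin{theorem}\label{thm:stationary}
For every distribution $p$, the stationary expected cost of Transposition is at most
\[
\OPT+\ln 2+\min\Bigl\{\frac1{12},\,\frac{\sqrt{p_1}}2\Bigr\}\;<\;\OPT+\frac79 .
\]
\end{theorem}

Let $c_n$ be the supremum of the stationary expected cost minus $\OPT$, over all distributions on at most $n$ items. Our second result says that this constant, whatever its exact value, is approached in polynomial time. Write $\sigma_t$ for the list after $t$ requests, and $\cost(\sigma_t)$ for the expected cost of the next request given $\sigma_t$.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that the following holds for all $n\ge2$, all $\varepsilon\in(0,1]$, every distribution $p$ and every initial list.
\begin{enumerate}
\item[(a)] If $t\ge C\varepsilon^{-3}n^6\log^{3/2}(n/\varepsilon)$, then $\E[\cost(\sigma_t)]\le\OPT+c_n+\varepsilon$.
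\item[(b)] If $t\ge C\varepsilon^{-2}n^5\log^{3/2}(n/\varepsilon)$, then $\E[\cost(\sigma_t)]\le\OPT+1+\varepsilon$.
\end{enumerate}
In particular, $\E[\cost(\sigma_t)]\le\OPT+\frac79$ at all times after the first $O(n^6\log^{3/2}n)$ requests.
\end{theorem}

The last statement follows from (a) and Theorem~\ref{thm:stationary}, since $\ln2+\frac1{12}<\frac79-10^{-3}$. It proves Coester's conjecture with a smaller constant than conjectured. We also bound how far the constant and the time could still be reduced.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] $c_n\ge\frac12-O(1/\log n)$.
\item[(b)] For every $b\ge1$ and all sufficiently large $n$, there are a distribution and an initial list such that $\E[\cost(\sigma_t)]>\OPT+b$ for all $t\le n^3\ln n/(144b)$.
\end{enumerate}
\end{theorem}

We believe that both lower bounds are tight, but we have not been able to prove this for either of them.

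\subsection{Additional Related Work}

The early literature is surveyed in~\cite{HesterH85}. Before~\cite{Coester26}, the best general bound for Transposition was $\frac\pi2\OPT$, inherited from Move-to-Front~\cite{Rivest76,ChungHS88}. Sharper results were known for special families, such as Zipfian distributions~\cite{IndykQRS25}.

The outline of our finite-time argument follows Mizgerd~\cite{Mizgerd26}, who builds on the locally stationary distributions of Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LiuMRRW24}. In this outline one perturbs $p$ to make it positive, bounds the cost of an arbitrary law in terms of a Dirichlet form, and bounds that form at time $t$ through the distance between the laws at nearby times. Mizgerd carries out the second step by comparison with exclusion processes and the third by Pinsker's inequality. We replace both arguments. Our tools for this include the spectral gap bound of Greaves and Zhu~\cite{GreavesZ26}, already used in~\cite{Coester26}, and a theorem of Liskevich and Perelmuter~\cite{LiskevichP95} on symmetric Markov semigroups.

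\subsection{Proof Overview}

\paragraph{The stationary bound.} Coester charges each inversion to its less likely item, and shows that item $j$ is charged at most $p_j$ in expectation. That inequality can be tight, so we split the cost differently. We charge the \emph{cut} after position $m$ with the probability mass that the first $m$ positions lack, compared to the sorted list. The multiplicative version of this deficit is the ratio $R_m$ of $p_1\cdots p_m$ to the product of the probabilities in the first $m$ positions. (Such products are familiar from the discrete Cole--Hopf transform for exclusion processes~\cite{Gartner88}.) Muirhead's inequality gives $\E R_m\le2$, which is the source of $\ln2$. Passing from products back to sums costs at most another $\frac1{12}$.

\paragraph{The finite-time bound.} We write the excess cost as a sum of terms attached to pairs of adjacent positions. Detailed balance controls each of them. This gives a short new proof of $\OPT+1$ that still works when detailed balance holds only approximately. To obtain $c_n$ in place of $1$, we cut the list at its first item of probability below roughly $\varepsilon/n$. The part before this item is close to equilibrium by the spectral gap, and the remaining inversions are cheap by the same identity. Finally, we show that the violation of detailed balance at time $t$ decays almost like $1/t$, where the estimate in~\cite{Mizgerd26} gives $1/\sqrt t$.

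\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stationary} proves Theorem~\ref{thm:stationary}. Section~\ref{sec:robust} bounds the cost under approximate detailed balance, and Section~\ref{sec:time} deduces Theorem~\ref{thm:finite}. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

\section{Model and Preliminaries}\label{sec:prelim}

We write a list as $\sigma=(a_1,\dots,a_n)$, where $a_r$ is the item in position $r$, and we set $x_r:=p_{a_r}$. Thus $\cost(\sigma)=\sum_r rx_r$. As in~\cite{Coester26}, statements about stationarity assume that all $p_i>0$. Zero probabilities are allowed in Theorem~\ref{thm:finite} and are dealt with in Section~\ref{sec:time}.

Let $\sigma^r$ be $\sigma$ with positions $r$ and $r+1$ exchanged. The transition matrix of Transposition has $P(\sigma,\sigma^r)=x_{r+1}$ and $P(\sigma,\sigma)=x_1$. It is reversible~\cite{Rivest76} with respect to
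\[
Q(\sigma)=\frac1Z\prod_{r=1}^n x_r^{\,n-r},
\]
where $Z$ is the normalizing constant. Detailed balance implies that for every function $F$ and every $r<n$,
\begin{equation}\label{eq:balance}
\E_Q[x_{r+1}F(\sigma)]=\E_Q[x_{r+1}F(\sigma^r)].
\end{equation}
An \emph{edge} is an unordered pair $\{\sigma,\sigma^r\}$. The Dirichlet form of the chain is
\[
\Dir(g):=\sum_{\text{edges }\{\sigma,\sigma'\}}Q(\sigma)P(\sigma,\sigma')\bigl(g(\sigma)-g(\sigma')\bigr)^2 .
\]
The \emph{excess cost} $V:=\cost-\OPT$ lies in $[0,n]$ and has the expressions
\begin{equation}\label{eq:V}
V=\sum_{r<s}(x_s-x_r)_+=\sum_{m=1}^{n-1}G_m,\qquad\text{where }G_m:=\sum_{r>m}(x_r-p_r).
\end{equation}
The first follows by sorting with adjacent exchanges, as in~\cite{Coester26}. The second follows from $V=\sum_r(r-1)(x_r-p_r)$.

\section{Excess Cost Across a Cut}\label{sec:stationary}

All expectations in this section are under $Q$. For $0\le m\le n$, define
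\[
R_m:=\prod_{r\le m}\frac{p_r}{x_r}=\prod_{r>m}\frac{x_r}{p_r}\;\ge\;1,\qquad e_m:=\E R_m .
\]
Note that $e_0=e_n=1$. For $1\le m<n$, we have
\begin{equation}\label{eq:tilt}
Z\,Q(\sigma)R_m(\sigma)=p_1\cdots p_m\prod_{r\le m}x_r^{\,n-r-1}\prod_{r>m}x_r^{\,n-r}.
\end{equation}
Here $x_m$ and $x_{m+1}$ have the same exponent, so the measure $QR_m$ is invariant under $\sigma\mapsto\sigma^m$.

\subsection{The Multiplicative Deficit}

For a set $A$ of items and a family $Y$ of $|A|$ exponents, let $Z_A(Y)$ be the sum of $\prod_{i\in A}p_i^{y(i)}$ over all $|A|!$ assignments $y$ of the exponents to the items. Muirhead's inequality~\cite[Theorem~45]{HardyLP52} states that $Z_A(Y)\le Z_A(Y')$ whenever $Y'$ majorizes $Y$. The latter means that the two families have the same sum and that, for every $j$, the $j$ largest members of $Y'$ sum to at least as much as those of $Y$.

\begin{lemma}[Product bound]\label{lem:product}
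For every $m$, we have $e_m\le2$.
\end{lemma}

\begin{proof}
Let $1\le m<n$, $k=n-m$, $A=\{1,\dots,m\}$ and $B=\{m+1,\dots,n\}$. We first show that
\begin{equation}\label{eq:half}
\E\bigl[R_m\mathbf 1_{a_{m+1}\in A}\bigr]\le1 .
\end{equation}
In the two products over $r$ in~\eqref{eq:tilt}, position $m+1$ has exponent $k-1$, and the other positions carry each of the exponents $0,\dots,n-2$ once. Group the lists with $a_{m+1}\in A$ by the set $Y\subseteq\{0,\dots,n-2\}$ of exponents given to $B$. Let $y_1>\dots>y_{m-1}$ be the elements of $\{0,\dots,n-2\}\setminus Y$. The factor $p_1\cdots p_m$ raises each exponent on $A$ by one, so
\[
Z\,\E\bigl[R_m\mathbf 1_{a_{m+1}\in A}\bigr]=\sum_Y Z_B(Y)\,Z_A(y_1+1,\dots,y_{m-1}+1,k).
\]
The family $(n-1,y_1,\dots,y_{m-1})$ majorizes $(y_1+1,\dots,y_{m-1}+1,k)$. Indeed, the sums agree, and the $j$ largest members of the second family sum to
\[
\sum_{i<j}y_i+(y_j+j)\qquad\text{or}\qquad\sum_{i<j}y_i+(k+j-1).
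\]
Both $y_j+j$ and $k+j-1$ are at most $n-1$. By Muirhead's inequality, the sum over $Y$ is at most $\sum_YZ_B(Y)Z_A(n-1,y_1,\dots,y_{m-1})$. This is the part of $Z$ coming from lists that start with an item of $A$, which proves~\eqref{eq:half}.

Now reverse the list and replace each $p_i$ by a constant multiple of $1/p_i$. This preserves $Q$, makes $B$ the set of the $k$ most likely items, and turns $R_m$ into $R_k$. For the new instance, \eqref{eq:half} reads $\E[R_m\mathbf 1_{a_m\in B}]\le1$. By the invariance of $QR_m$, we may replace $a_m$ by $a_{m+1}$ here. Adding~\eqref{eq:half} completes the proof.
\end{proof}

\subsection{From Products to Sums}

Let $\omega(z):=(z-1)_+/(z+1)$ for $z>0$.

\begin{lemma}[Cut bound]\label{lem:cut}
For $1\le m<n$ and $\theta=p_{m+1}$,
\[
\E G_m\le\theta\ln2+\theta\,\E\bigl[R_m\,\omega(x_m/\theta)\bigr].
\]
\end{lemma}

\begin{proof}
Put $z_r=\max\{1,x_r/\theta\}$ and $U_r=\prod_{s\ge r}z_s$, with $U_{n+1}=1$. The number of items $i\le m$ behind the cut equals the number of items $i>m$ ahead of it. Therefore
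\[
G_m=\theta\sum_{r>m}(z_r-1)+\sum_{r\le m}(\theta-x_r)_+,\qquad
R_m=U_{m+1}\prod_{r\le m}\max\{1,\theta/x_r\}.
\]
We have $\theta-x\le\theta\ln(\theta/x)$. For $z\ge1$, the inequality $\ln z\ge2\omega(z)$ gives $z-1\le\ln z+(z-1)\omega(z)$. Hence
\begin{equation}\label{eq:loglin}
G_m\le\theta\ln R_m+\theta\sum_{r>m}(z_r-1)\omega(z_r).
\end{equation}
By Jensen's inequality and Lemma~\ref{lem:product}, $\E\ln R_m\le\ln2$.

For the sum in~\eqref{eq:loglin}, let $b_r=\E[U_{r+1}\omega(z_r)]$ and apply~\eqref{eq:balance} to $F=U_{r+2}\,\omega(z_{r+1})$. We always have $x_{r+1}\le\theta z_{r+1}$, with equality whenever $F\ne0$. So
\[
\E[U_{r+2}\,z_{r+1}\,\omega(z_{r+1})]=\tfrac1\theta\,\E[x_{r+1}U_{r+2}\,\omega(z_r)]\le b_r .
\]
As $U_{r+2}\ge1$, this implies $\E[(z_{r+1}-1)\omega(z_{r+1})]\le b_r-b_{r+1}$. Summing over $r=m,\dots,n-1$ bounds the expectation of the sum in~\eqref{eq:loglin} by $b_m$. Finally, $b_m\le\E[R_m\omega(x_m/\theta)]$ because $U_{m+1}\le R_m$.
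\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Fix $d>0$, and define $\alpha,\beta$ by $\alpha-\beta=d$ and $\alpha+\beta=1/(4d)$. For $z\ge1$, put $w=\sqrt z-1/\sqrt z$. Then $\alpha\sqrt z-\beta/\sqrt z\ge w/(8d)+d$, and the square of the right side is at least $w/2\ge\omega(z)$. Since $\omega$ vanishes for $z\le1$, we get
\[
\omega(z)\le\alpha^2z-2\alpha\beta+\beta^2/z\qquad\text{for all }z>0 .
\]
The resulting expectations can be computed exactly. By the definition of $R_m$, we have $\E[R_mx_m]=p_me_{m-1}$. By the invariance of $QR_m$, we have $\E[R_m/x_m]=\E[R_m/x_{m+1}]=e_{m+1}/p_{m+1}$. Lemma~\ref{lem:cut} thus gives
\begin{equation}\label{eq:percut}
\E G_m\le p_{m+1}\ln2+\alpha^2p_me_{m-1}-2\alpha\beta\,p_{m+1}e_m+\beta^2p_{m+1}e_{m+1}.
\end{equation}
Let $T=\sum_{m=1}^{n-1}p_{m+1}e_m$. Using $1\le e_m\le2$, we find that $T\le2(1-p_1)$ and
\begin{align*}
\sum_{m=1}^{n-1}p_me_{m-1}&=T+p_1-p_ne_{n-1}\le T+p_1,\\
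\sum_{m=1}^{n-1}p_{m+1}e_{m+1}&=T+\sum_{m=1}^{n-1}(p_m-p_{m+1})e_m-p_1e_1+p_n\le T+p_1 .
\end{align*}
Summing~\eqref{eq:percut} over $m$ therefore yields
\begin{align*}
\E V&\le(1-p_1)\ln2+d^2T+(\alpha^2+\beta^2)p_1\\
&\le(\ln2+2d^2)(1-p_1)+\Bigl(\frac1{32d^2}+\frac{d^2}2\Bigr)p_1 .
\end{align*}
For $d^2=\frac1{24}$, this is a convex combination of $\ln2+\frac1{12}$ and the smaller number $\frac{37}{48}$. For $d^2=\sqrt{p_1}/8$, it is at most $\ln2+\sqrt{p_1}/2$.
\end{proof}

\section{Cost Under Approximate Detailed Balance}\label{sec:robust}

Let $n\ge2$. For a nonnegative measure $\mu$ on lists, write $|\mu|$ for its total mass and $\mu(F)=\sum_\sigma\mu(\sigma)F(\sigma)$. We measure how far $\mu$ is from detailed balance by
\[
I(\mu):=\Dir\bigl(\sqrt{\mu/Q}\,\bigr).
\]
We will apply the next two subsections to sublists as well. There we therefore allow $\sum_ip_i\le1$. The formulas for $Q$, $V$, $P(\sigma,\sigma^r)$ and $\Dir$ stay the same.

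\subsection{An Identity for the Excess Cost}

Let $S_m:=\sum_{r\le m}(a_r-r)$ and $a_0:=0$. Then $0\le S_m\le n^2/4$, and $S_m$ depends only on the set of items in the first $m$ positions.

\begin{lemma}[Adjacent-pair decomposition]\label{lem:identity}
For any weights $p_1\ge\dots\ge p_n\ge0$ and every list,
\begin{equation}\label{eq:identity}
V=\sum_{m=0}^{n-1}x_{m+1}(1+a_m-a_{m+1})-\sum_{m=1}^{n-1}S_{m-1}(x_m-x_{m+1})-S_{n-1}x_n .
\end{equation}
\end{lemma}

\begin{proof}
Since $\OPT=\sum_ra_rx_r$, we have $V=\sum_{m=0}^{n-1}x_{m+1}(m+1-a_{m+1})$. The first sum in~\eqref{eq:identity} exceeds this by
\[
\sum_{m=1}^{n-1}x_{m+1}(a_m-m)=\sum_{m=1}^{n-1}x_{m+1}(S_m-S_{m-1}).
\]
Summation by parts gives the claim.
\end{proof}

\subsection{Summing over Edges}

For an edge $e=\{\sigma,\sigma^m\}$, we always let $\sigma$ denote the endpoint with $a_m>a_{m+1}$. We write
\[
x=x_m(\sigma)\;\le\;y=x_{m+1}(\sigma),\qquad u=\sqrt{\mu(\sigma)},\qquad v=\sqrt{\mu(\sigma^m)} .
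\]
The flows across $e$ in the two directions are $u^2y$ and $v^2x$. Define
\[
I_e=(u\sqrt y-v\sqrt x)^2,\qquad J_e=(v\sqrt y-u\sqrt x)^2,\qquad K_e=|u^2y-v^2x| .
\]
Then $I:=I(\mu)=\sum_eI_e$. With $K:=\sum_eK_e$, we have
\begin{align}
(y-x)(v^2-u^2)&=J_e-I_e,\label{eq:e1}\\
u^2(y-x)^2&\le2yI_e+2xJ_e,\label{eq:e2}\\
K&\le\sqrt{2|\mu|I}.\label{eq:e3}
\end{align}
The first is immediate. The second follows from $u(y-x)=\sqrt y\,(u\sqrt y-v\sqrt x)+\sqrt x\,(v\sqrt y-u\sqrt x)$. The third is Cauchy--Schwarz, since all flows together sum to at most $|\mu|$.

Suppose that $W_m$ is a function with values in $[0,n^2]$ that is invariant under $\sigma\mapsto\sigma^m$, and put
\[
\Xi_m:=x_{m+1}(a_m-a_{m+1})-W_m\,(x_m-x_{m+1}).
\]
By~\eqref{eq:e1}, the two endpoints of an edge at position $m$ contribute
\begin{equation}\label{eq:edge}
u^2\,\Xi_m(\sigma)+v^2\,\Xi_m(\sigma^m)=(a_m-a_{m+1})(u^2y-v^2x)-W_m(J_e-I_e)\le nK_e+n^2I_e .
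\end{equation}

\begin{lemma}[Robust $\OPT+1$ bound]\label{lem:robust}
Every nonnegative measure $\mu$ satisfies
\[
\mu(V)\le|\mu|+n\sqrt{2|\mu|I(\mu)}+n^2I(\mu).
\]
Consequently, $\E_Q[h^2V]\le2\,\E_Q[h^2]+2n^2\Dir(h)$ for every real function $h$.
\end{lemma}

\begin{proof}
With $W_m=S_{m-1}$, Lemma~\ref{lem:identity} gives $V\le1+\sum_{m=1}^{n-1}\Xi_m$. Sum~\eqref{eq:edge} over all edges and use~\eqref{eq:e3}. For the second claim, take $\mu=h^2Q$ and use $\Dir(|h|)\le\Dir(h)$ and the AM--GM inequality.
\end{proof}

Since $I(Q)=0$, the case $\mu=Q$ is Coester's theorem.

\subsection{Recovering the Stationary Constant}

We use the following result. The \emph{gladiator chain} on $k\ge2$ weighted items picks $r\in\{1,\dots,k-1\}$ uniformly and moves from $\sigma$ to $\sigma^r$ with probability $x_{r+1}/(x_r+x_{r+1})$. It has the same stationary law as Transposition. Greaves and Zhu~\cite[Corollary~1.2]{GreavesZ26} proved that its spectral gap is at least $(1-\cos(\pi/k))/(k-1)$ for all positive weights.

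If all weights are at least $\kappa$, then each exchange is at least $2\kappa(k-1)$ times as likely under Transposition as under the gladiator chain. Since $1-\cos(\pi/k)\ge2/k^2$, Transposition on these $k$ items satisfies
\begin{equation}\label{eq:poincare}
\Var_Q(g)\le\frac{k^2}{4\kappa}\,\Dir(g)\qquad\text{for all }g.
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
For every positive distribution $p$, every probability measure $\mu$ on lists and every $\varepsilon\in(0,1]$,
\[
\mu(V)\le c_n+34\varepsilon+13\,n^3I(\mu)/\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\varepsilon/n$ and $\eta\in[\kappa,2\kappa]$. Call item $i$ \emph{light} if $p_i<\eta$, and \emph{heavy} otherwise. Let $\tau$ be the length of the longest prefix of the list that contains only heavy items. Write $V=\Vp+\Vr$, where $\Vp=\sum_{r<s\le\tau}(x_s-x_r)_+$. We bound $\mu(\Vp)$ for every $\eta$, and $\mu(\Vr)$ on average over $\eta$.

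\paragraph{Step 1: the prefix.}
Partition the lists into classes according to the suffix $(a_{\tau+1},\dots,a_n)$. Within a class, the prefix runs through all orders of a fixed set $A$ of heavy items. The conditional law of $Q$ is the stationary law for $A$, and $\Vp$ is the excess cost for $A$. We indicate expectations and Dirichlet forms for this sublist by the subscript $A$. The weights on $A$ sum to at most $1$, so $\E_A\Vp\le c_n\le1$.

Let $g=\sqrt{\mu/Q}$, and on the class write $g=\bar g+h$ with $\bar g=\E_Ag$. Then $g^2\le(1+\varepsilon)\bar g^2+2h^2/\varepsilon$. Lemma~\ref{lem:robust} and~\eqref{eq:poincare} give
\begin{align*}
\E_A[g^2\Vp]&\le(1+\varepsilon)c_n\bar g^2+\frac4\varepsilon\bigl(\Var_A(g)+n^2\Dir_A(g)\bigr)\\
&\le(c_n+\varepsilon)\E_A[g^2]+\frac{3n^3}{\varepsilon^2}\Dir_A(g).
\end{align*}
(If $|A|\le1$, then $\Vp=0$.) Multiply by the $Q$-probability of the class and sum over classes. Each edge lies within at most one class, so
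\begin{equation}\label{eq:prefix}
\mu(\Vp)\le c_n+\varepsilon+3n^3I/\varepsilon^2 .
\end{equation}

\paragraph{Step 2: the remaining inversions.}
If $\tau=n$, then $\Vr=0$. Otherwise, $\Vr$ is the excess cost of the list obtained by sorting the prefix, and we apply Lemma~\ref{lem:identity} to that list. Its first $\tau+1$ labels are increasing, so the terms with $m\le\tau$ make a nonpositive contribution to~\eqref{eq:identity}. The terms with $m>\tau$ are unaffected by the sorting. Moreover,
\[
\sum_{m=\tau+1}^{n-1}x_{m+1}=(n-\tau-1)\,x_{\tau+1}-\sum_{m=\tau+1}^{n-1}(n-m)(x_m-x_{m+1}),
\]
and $x_{\tau+1}<\eta$. With $W_m=S_{m-1}+n-m$, we obtain
\[
\Vr\le n\eta+\sum_{m=\tau+1}^{n-1}\Xi_m .
\]
Call a pair $(\sigma,m)$ a \emph{boundary pair} if $m=\tau+1$ and $a_{m+1}$ is heavy. The other pairs with $m>\tau$ are closed under $(\sigma,m)\mapsto(\sigma^m,m)$. They thus form whole edges, to which~\eqref{eq:edge} applies. A list has at most one boundary pair. For such a pair, $x<\eta\le y$ and
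\[
\Xi_m\le ny+(S_{m-1}+n)(y-x)\le n\eta+B_m(y-x),\qquad\text{where }B_m:=S_{m-1}+2n\le2n^2 .
\]
Writing $B_e$ for the common value of $B_m$ at the two endpoints of $e$, we conclude that
\begin{equation}\label{eq:rest}
\mu(\Vr)\le4\varepsilon+nK+n^2I+\sum_{e:\;x<\eta\le y}B_e\,u^2(y-x).
\end{equation}

\paragraph{Step 3: averaging over the threshold.}
Choose $\eta$ uniformly from $[\kappa,2\kappa]$. Let a bar on a weight denote truncation, $\bar x=\min\{x,2\kappa\}$. For an edge $e$, put $\rho=(\bar y-\bar x)/(y-x)\in[0,1]$, with $\rho=0$ if $x=y$. The event $x<\eta\le y$ has probability at most $\rho(y-x)/\kappa$.

Since $\bar x/x\ge\bar y/y$, we have $\rho y\le\bar y\le2\kappa$. Also, $x\le2\kappa$ whenever $\rho>0$. By~\eqref{eq:e2} and~\eqref{eq:e1},
\[
\frac{\rho\,u^2(y-x)^2}{\kappa}\le4I_e+4\rho J_e\le8I_e+4(\bar y-\bar x)(v^2-u^2).
\]
The average of the last sum in~\eqref{eq:rest} is therefore at most
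\begin{equation}\label{eq:avg}
16n^2I+4\,\mu\Bigl(\sum_{m=1}^{n-1}B_m(\bar x_m-\bar x_{m+1})\Bigr).
\end{equation}
In this sum, the part coming from the constant $2n$ in $B_m$ telescopes to at most $4\varepsilon$. For the other part, apply Lemma~\ref{lem:identity} to the truncated weights. Their excess cost is nonnegative and their total is at most $2\varepsilon$, so
\[
\sum_{m=1}^{n-1}S_{m-1}(\bar x_m-\bar x_{m+1})\le2\varepsilon+\sum_{m=1}^{n-1}\bar x_{m+1}(a_m-a_{m+1}).
\]
An edge contributes
\[
(a_m-a_{m+1})(u^2\bar y-v^2\bar x)\le(a_m-a_{m+1})\frac{\bar y}{y}(u^2y-v^2x)\le nK_e
\]
to the $\mu$-expectation of the sum on the right. Hence~\eqref{eq:avg} is at most $16n^2I+24\varepsilon+4nK$.

By~\eqref{eq:e3}, $nK\le\varepsilon+n^2I/(2\varepsilon)$. So for some $\eta$,
\[
\mu(\Vr)\le28\varepsilon+5nK+17n^2I\le33\varepsilon+20n^2I/\varepsilon .
\]
Adding~\eqref{eq:prefix} proves the lemma.
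\end{proof}

\section{Approximate Detailed Balance After Polynomial Time}\label{sec:time}

It remains to bound $I$ at a prescribed time. In this section, $\|\cdot\|_q$ denotes the norm of complex $L^q(Q)$.

\subsection{A Smoothing Estimate}

We use the theorem of Liskevich and Perelmuter~\cite{LiskevichP95} in the following special case (see also~\cite[Theorem~1]{HaaseKV16}). If $P$ is a transition matrix on a finite set, reversible with respect to $Q$, and $1<q\le2$, then
\begin{equation}\label{eq:LP}
\|e^{z(P-\Id)}f\|_q\le\|f\|_q\qquad\text{whenever }|\arg z|\le\arccos(2/q-1).
\end{equation}
We pass from continuous to discrete time by a contour integral, as in analytic depoissonization~\cite{JacquetS98}.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $P$ be a transition matrix that is reversible with respect to $Q$. Suppose that $\min Q\ge e^{-H}$ with $H\ge1$, and that all eigenvalues of $P$ are at least $-1+\gamma$ with $0<\gamma\le1$. Let $f_t$ be the density with respect to $Q$ of the chain at time $t\ge1$, started from a fixed state. If
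\begin{equation}\label{eq:tcond}
t\cdot\min\{\gamma,1/(8H)\}\ge H+2\ln t,
\end{equation}
then $\|(P-\Id)f_t\|_1=O(\sqrt H/t)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
By reversibility, $f_t=P^tf_0$. Take $q=1+1/H$ and $\phi_0=\arccos(2/q-1)$. Then
\[
\|f_0\|_q\le e,\qquad\|f_0\|_2\le e^{H/2},\qquad\sin\frac{\phi_0}2\ge\frac{\sin\phi_0}2=\frac{\sqrt{q-1}}q\ge\frac1{2\sqrt H}.
\]
Let $F(z)=e^{z(P-\Id)}f_0$. By~\eqref{eq:LP}, $\|F(z)\|_1\le e$ for $|\arg z|\le\phi_0$. Cauchy's estimate on a disc of radius $|z|\sin(\phi_0/2)$ gives
\[
\|F'(z)\|_1\le2e\sqrt H/|z|\qquad\text{for }|\arg z|\le\phi_0/2 .
\]
Since $e^zF'(z)=\sum_{s\ge0}(P-\Id)f_s\,z^s/s!$, we have
\[
(P-\Id)f_t=\frac{t!}{2\pi t^t}\int_{-\pi}^{\pi}e^zF'(z)\,e^{-it\phi}\,d\phi,\qquad z=te^{i\phi}.
\]
Recall that $t!/t^t\le e\sqrt t\,e^{-t}$ and $\int_{-\pi}^\pi e^{-t(1-\cos\phi)}d\phi=O(1/\sqrt t)$. The range $|\phi|\le\phi_0/2$ thus contributes $O(\sqrt H/t)$ in $L^1$.

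For the remaining $\phi$, every eigenvalue $\lambda$ of $P$ satisfies
\[
\lambda\cos\phi\le\max\{\cos(\phi_0/2),1-\gamma\}\le1-\min\{\gamma,1/(8H)\}.
\]
The spectral theorem and~\eqref{eq:tcond} then give $\|e^zF'(z)\|_2=\|(P-\Id)e^{zP}f_0\|_2\le2e^t/t^2$. This range therefore contributes $O(1/t)$.
\end{proof}

\subsection{Application to Transposition}

\begin{lemma}[Negative eigenvalues]\label{lem:negative}
For every positive distribution, all eigenvalues of the Transposition chain are at least $-1+n^{-3}$.
\end{lemma}

\begin{proof}
Let $P_0$ be $P$ with its diagonal set to zero. Both matrices are self-adjoint in $L^2(Q)$, and $P-P_0$ is positive semidefinite. It thus suffices to show that $P_0$ has spectral radius at most $1-n^{-3}$. As $P_0$ has nonnegative entries, it is enough to find a positive function $F$ with $P_0F\le(1-n^{-3})F$.

Let $F=\psi(j)$, where $j$ is the position of item $1$ and $\psi(j)=j(2n+1-j)$. The function $\psi$ is increasing on $[0,n]$, with $\psi(0)=0$ and $\psi(n+1)=\psi(n)\le2n^2$. Item $1$ moves backward with probability at most $p_1$. If $j>1$, it moves forward with probability $p_1$. If $j=1$, the removed diagonal entry equals $p_1$. In both cases,
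\[
P_0F\le F+p_1\bigl(\psi(j-1)-2\psi(j)+\psi(j+1)\bigr)=F-2p_1\le(1-n^{-3})F,
\]
where we used $p_1\ge1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In both parts we have $t\ge C_0n^5\ln n$, where $C_0$ can be made as large as we like by the choice of $C$.

First replace $p$ by the positive distribution $p'_i=(1-t^{-2})p_i+t^{-2}/n$. This multiplies $V$ by $1-t^{-2}$. The two request sequences can be coupled so that they agree up to time $t$ with probability at least $1-1/t$. Since $0\le V\le n$, the expected excess cost at time $t$ changes by at most $2n/t$. From now on, $P$, $Q$ and $V$ refer to $p'$.

We have $\min Q\ge(nt^2)^{-\binom n2}/n!\ge e^{-H}$ for $H=2n^2\ln t$. By Lemma~\ref{lem:negative} we may take $\gamma=n^{-3}$, and then~\eqref{eq:tcond} holds if $C_0$ is large enough. Let
\[
f=(1-1/t)f_t+1/t,\qquad\mu=fQ .
\]
Then $\mu$ is a probability measure, $\E[V(\sigma_t)]\le\mu(V)+n/t$, and $|\ln f|\le H$. Apply the inequality $(\sqrt a-\sqrt b)^2\le\frac14(a-b)(\ln a-\ln b)$ on each edge. With Lemma~\ref{lem:smooth}, this gives
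\[
I(\mu)\le\tfrac14\,\E_Q\bigl[\ln f\cdot(\Id-P)f\bigr]\le\tfrac H4\,\|(P-\Id)f_t\|_1=O\Bigl(\frac{n^3\log^{3/2}t}{t}\Bigr).
\]

For (a), Lemma~\ref{lem:transfer} with $\varepsilon/68$ in place of $\varepsilon$ bounds the expected excess cost for the original distribution by
\[
c_n+\frac\varepsilon2+O\Bigl(\frac{n^6\log^{3/2}t}{\varepsilon^2t}\Bigr).
\]
If $C$ is large enough, the last term is at most $\varepsilon/2$ throughout the stated range of $t$.

For (b), a large enough $C$ ensures that $n^2I(\mu)\le\varepsilon^2/16$ and $3n/t\le\varepsilon/2$. Lemma~\ref{lem:robust} then gives $\mu(V)\le1+\varepsilon/2$, and the claim follows.
\end{proof}

\section{Conclusion and Future Directions}

The worst-case additive loss of Transposition lies between $\frac12$ and $\ln2+\frac1{12}$. It is approached after polynomially many requests, from any initial order and with no assumption on the distribution. Two gaps remain.

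We conjecture that $\sup_nc_n=\frac12$. This is the value suggested by equipartition: for slowly varying probabilities, each item should fluctuate around its optimal position in an approximately quadratic potential. The same constant appears asymptotically, per dimension, in entropic optimal transport~\cite{MalamutS23}. By Theorem~\ref{thm:finite}(a), any improvement of the stationary bound carries over to polynomial time.

We also conjecture that $O(n^3\log n)$ requests suffice to reach $\OPT+1$. Our bound on $I(\mu)$ includes the ongoing rearrangement of items that are too rare to affect the cost. A sharper analysis will probably have to discount them.

\begin{thebibliography}{LMR+24}

\bibitem[ANW82]{AndersonNW82}
E.~J. Anderson, P.~Nash, and R.~R. Weber. A counterexample to a conjecture on optimal list ordering. \emph{J. Appl. Probab.}, 19, 1982.

\bibitem[CHS88]{ChungHS88}
F.~R.~K. Chung, D.~J. Hajela, and P.~D. Seymour. Self-organizing sequential search and Hilbert's inequalities. \emph{J. Comput. Syst. Sci.}, 36, 1988.

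\bibitem[Coe26]{Coester26}
C.~Coester. Transposition is nearly optimal for IID list update. arXiv:2603.10244, 2026.

\bibitem[G\"ar88]{Gartner88}
J.~G\"artner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.}, 27, 1988.

\bibitem[GZ26]{GreavesZ26}
G.~Greaves and H.~Zhu. Spectral gap of biased adjacent-transposition chains. arXiv:2603.26303, 2026.

\bibitem[HH85]{HesterH85}
J.~H. Hester and D.~S. Hirschberg. Self-organizing linear search. \emph{ACM Comput. Surv.}, 17, 1985.

\bibitem[HKV16]{HaaseKV16}
M.~Haase, P.~C. Kunstmann, and H.~Vogt. On the numerical range of generators of symmetric $L_\infty$-contractive semigroups. arXiv:1603.08862, 2016.

\bibitem[HLP52]{HardyLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[IQRS25]{IndykQRS25}
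P.~Indyk, I.~Quaye, R.~Rubinfeld, and S.~Silwal. Optimal and learned algorithms for the online list update problem with Zipfian accesses. In \emph{ALT}, 2025.

\bibitem[JS98]{JacquetS98}
P.~Jacquet and W.~Szpankowski. Analytical depoissonization and its applications. \emph{Theoret. Comput. Sci.}, 201, 1998.

\bibitem[LMR+24]{LiuMRRW24}
K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X. Wu. Locally stationary distributions: A framework for analyzing slow-mixing Markov chains. In \emph{FOCS}, 2024.

\bibitem[LP95]{LiskevichP95}
V.~A. Liskevich and M.~A. Perelmuter. Analyticity of submarkovian semigroups. \emph{Proc. Amer. Math. Soc.}, 123, 1995.

\bibitem[McC65]{McCabe65}
J.~McCabe. On serial files with relocatable records. \emph{Oper. Res.}, 13, 1965.

\bibitem[Miz26]{Mizgerd26}
C.~Mizgerd. Transposition achieves OPT$+O(1)$ in polynomial time for IID list update. arXiv:2609.28397, 2026.

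\bibitem[MS23]{MalamutS23}
H.~Malamut and M.~Sylvestre. Convergence rates of the regularized optimal transport: Disentangling suboptimality and entropy. arXiv:2306.06940, 2023.

\bibitem[Riv76]{Rivest76}
R.~Rivest. On self-organizing sequential search heuristics. \emph{Commun. ACM}, 19, 1976.

\end{thebibliography}

\appendix

\section{Lower Bounds}\label{app:lower}

Both parts of Theorem~\ref{thm:lower} use the quantity
\[
D(\sigma):=\frac12\sum_r(a_r-r)^2=\sum_rr(r-a_r)=\sum_{r<s}(a_r-a_s)_+ .
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $p_i\propto e^{-\delta i}$. Then $Q(\sigma)=e^{-\delta D(\sigma)}/Z(\delta)$ with $Z(\delta)=\sum_\sigma e^{-\delta D(\sigma)}$. For $i<j$, we have $p_i-p_j\ge p_n\delta(j-i)$. Also, $p_n\ge e^{-\delta n}/n$. By~\eqref{eq:V},
\begin{equation}\label{eq:VD}
V\ge e^{-\delta n}\,\delta D/n .
\end{equation}
Put $\delta_1=n^{-2}$ and $\delta_2=n^{-3/2}$. Since $D\le n^3$, we have $Z(\delta_1)\ge n!\,e^{-n}\ge(n/e^2)^n$. Dropping the requirement that the $a_r$ be distinct gives
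\[
Z(\delta_2)\le\Bigl(\sum_{k\in\mathbb Z}e^{-\delta_2k^2/2}\Bigr)^n\le\bigl(1+\sqrt{2\pi/\delta_2}\bigr)^n\le(4n^{3/4})^n .
\]
Therefore
\[
\int_{\delta_1}^{\delta_2}\delta\,\E_Q[D]\,\frac{d\delta}\delta=\ln\frac{Z(\delta_1)}{Z(\delta_2)}\ge\frac n4\ln n-4n .
\]
As $\ln(\delta_2/\delta_1)=\frac12\ln n$, some $\delta\in[\delta_1,\delta_2]$ satisfies $\delta\,\E_Q[D]\ge n/2-8n/\ln n$. For this $\delta$, \eqref{eq:VD} yields
\[
\E_QV\ge e^{-1/\sqrt n}\Bigl(\frac12-\frac8{\ln n}\Bigr)=\frac12-O\Bigl(\frac1{\log n}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
In this proof only, we label the items by their initial positions, so that $D(\sigma_0)=0$. Let $\beta=12b/n^3$. Item $i\ge2$ has probability $q_i=\beta(i-1)$, and item $1$ has the remaining probability $q_1$, which exceeds $\frac12$ for large $n$. Items $2,\dots,n$ thus start in reverse order, and the initial excess cost is $\beta\binom n3$.

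Exchanging positions $m$ and $m+1$ changes $D$ by $a_{m+1}-a_m$. This is negative when $a_{m+1}=1$. The expected change of $D$ in one step is therefore at most
\begin{align*}
\beta\sum_{m<n}(a_{m+1}-1)(a_{m+1}-a_m)
&=\frac\beta2\Bigl(\sum_{m<n}(a_{m+1}-a_m)^2+(a_n-1)^2-(a_1-1)^2\Bigr)\\
&\le\frac\beta2\,(3n+12D+n^2)\le\beta(6D+n^2).
\end{align*}
Here we used $(a_{m+1}-a_m)^2\le3\bigl(1+(a_m-m)^2+(a_{m+1}-m-1)^2\bigr)$ and $n\ge3$. By induction,
\[
\E[D(\sigma_t)]\le\frac{n^2}6\bigl(e^{6\beta t}-1\bigr)\le\frac{n^{5/2}}6\qquad\text{for }t\le\frac{\ln n}{12\beta}=\frac{n^3\ln n}{144b}.
\]
Item $1$ is never ahead of its initial position, so every list $\sigma$ satisfies
\[
\cost(\sigma)-\cost(\sigma_0)=\sum_rq_{a_r}(r-a_r)\ge\beta\sum_r(a_r-1)(r-a_r)=-\beta D(\sigma).
\]
Throughout the stated range of $t$, the expected excess cost is thus at least $\beta\bigl(\binom n3-n^{5/2}/6\bigr)$. This tends to $2b$ as $n\to\infty$.
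\end{proof}

\end{document}
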